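\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}

\begin{document}
\title{\bf On the local graphs of tight distance-regular graphs:\\ a counting approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
\noindent
Let $\Gamma$ be a distance-regular graph of diameter at least three whose local graphs are block graphs of orthogonal arrays (resp.~Steiner systems) with smallest eigenvalue $-m\leq -3$.
Koolen, Lee, Li, Li, Liang, and Tan showed that $c_2\neq m^2$ (resp.~$c_2\neq m(m+1)$), provided that a certain triple intersection number is constant.
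Their proof rests on classification results for graphs with complete multipartite $\mu$-graphs.
We replace it by two counts around a single clique.
The argument treats both families at once, and it uses neither the triple intersection number nor the diameter.
It also gives a short proof of a conjecture of Juri\v{s}i\'{c} and Vidali on tight distance-regular graphs, first settled by the same six authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a distance-regular graph of diameter $D\geq 3$, and write $a_i,b_i,c_i$ for its intersection numbers and $k=\theta_0>\theta_1>\cdots>\theta_D$ for its eigenvalues.
Following Juri\v{s}i\'{c}, Koolen, and Terwilliger \cite{JKT}, we call $\Gamma$ \emph{tight} if it is not bipartite and attains their bound
\[
	\left(\theta_1+\frac{k}{a_1+1}\right)\left(\theta_D+\frac{k}{a_1+1}\right)\geq-\frac{ka_1b_1}{(a_1+1)^2}.
\]
The local graphs of a tight graph are connected and strongly regular \cite[Theorem 12.6]{JKT}.
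For a fixed integer $m\geq 2$, all but finitely many primitive strongly regular graphs with smallest eigenvalue $-m$ are block graphs of orthogonal arrays or of Steiner systems; see \cite[Theorem 5.1]{Neumaier}.
It is therefore natural to ask whether these two families occur as local graphs of tight graphs.
For classical parameters, Juri\v{s}i\'{c} and Vidali predicted a negative answer.

\begin{conjecture}[{\cite[Conjecture 2]{JV}}]\label{conj:JV}
If a tight distance-regular graph has classical parameters $(D,b,\alpha,\beta)$ with $D\geq 4$ and $b\geq 2$, then none of its local graphs is the block graph of an orthogonal array or of a Steiner system.
\end{conjecture}

Koolen, Lee, Li, Li, Liang, and Tan \cite{KLLLLT} deduced the conjecture from a more general theorem, which is their main result.
To state it, consider the triples $(x,y,z)$ of vertices in which $x$ is adjacent to $y$ and both are at distance two from $z$.
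One says that $\gamma(\Gamma)$ \emph{exists} if there are such triples and all of them have the same number of common neighbors.

\begin{theorem}[{\cite[Theorem 1.2]{KLLLLT}}]\label{thm:main}
Suppose that $\Gamma$ is distance-regular of diameter $D\geq 3$ and valency $k$, that its local graphs are strongly regular with smallest eigenvalue $-m\leq -3$, and that $\gamma(\Gamma)$ exists.
\begin{enumerate}[\normalfont(i)]
	\item If the local graphs are block graphs of orthogonal arrays and $k>m^2$, then $c_2\neq m^2$.
	\item If the local graphs are block graphs of Steiner systems and $k>m(m+1)$, then $c_2\neq m(m+1)$.
\end{enumerate}
\end{theorem}

\noindent
The proof in \cite{KLLLLT} first shows, separately for the two families, that the $\mu$-graphs of a counterexample are complete multipartite.
It then applies four results of Juri\v{s}i\'{c}, Munemasa, and Tagami \cite{JMT}, among them a characterization of the graph $3.O_7(3)$, and finally excludes the cases that lead to generalized quadrangles.
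Koolen, Abdullah, Gebremichel, and Lee \cite{KAGL} have since continued this line of work for $1$-homogeneous graphs.

\smallskip
In this paper we give a direct proof of Theorem \ref{thm:main}.
In both parts the excluded value of $c_2$ equals $\mu+m$, where $\mu$ is the number of common neighbors of two nonadjacent vertices in a local graph.
Apart from their parameters, all we need to know about the block graphs is that they contain a clique meeting the Hoffman bound.
Our result is the following.

\begin{theorem}\label{thm:clique}
Let $\Gamma$ be an amply regular graph with parameters $(\nu,k,a_1,c_2)$ whose local graphs are strongly regular with parameters $(k,a_1,\lambda,\mu)$ and smallest eigenvalue $-m$.
Assume that
\[
	m\geq 3 \qquad\text{and}\qquad 2m\leq\mu<a_1 .
\]
If some local graph of $\Gamma$ contains a clique of size $1+a_1/m$, then $c_2>\mu+m$.
\end{theorem}

\noindent
It follows that Theorem \ref{thm:main} holds for all amply regular graphs, with no assumption on $D$ or on $\gamma(\Gamma)$, and with ``$>$'' in place of ``$\neq$''.

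\smallskip
The opening observation of our proof, statement (A) in Section \ref{sec:main}, is essentially \cite[Lemma 2.3]{KLLLLT}, and we include its two-line derivation.
The two counts that follow it replace the rest of the argument in \cite{KLLLLT}, including everything taken from \cite{JMT}.
We also point out that both kinds of block graphs are point graphs of partial geometries, and that extensions of partial geometries with smallest possible $\mu$-graphs were studied by Hobart and Hughes \cite{HH1,HH2}.
We have not been able to consult those two papers, and in that geometric setting we claim no priority for the bound $c_2\geq\mu+m$ or for the analysis of equality.

\smallskip
The paper is arranged as follows.
Section \ref{sec:prelim} fixes notation and recalls the equality case of the Hoffman bound.
Section \ref{sec:block} lists the parameters of the two kinds of block graphs.
In Section \ref{sec:main} we prove Theorem \ref{thm:clique} and deduce Theorem \ref{thm:main}.
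In Section \ref{sec:conj} we derive Conjecture \ref{conj:JV}.

\section{Preliminaries}\label{sec:prelim}

This section collects the standard material that we need; our general reference is \cite{BCN}.

\smallskip
All graphs are finite and simple.
For a vertex $x$ of a graph $\Gamma$, we write $\Gamma(x)$ for the set of neighbors of $x$.
The subgraph induced on $\Gamma(x)$ is the \emph{local graph} $\Delta(x)$.
A \emph{$\mu$-graph} is the subgraph induced on the common neighbors of two vertices at distance two.
A connected $k$-regular graph on $\nu$ vertices is \emph{amply regular} with parameters $(\nu,k,a_1,c_2)$ if two vertices have exactly $a_1$ common neighbors when they are adjacent, and exactly $c_2$ when they are at distance two.
A distance-regular graph is amply regular, with $a_1$ and $c_2$ the intersection numbers of the same name.

\smallskip
A noncomplete $\kappa$-regular graph on $v$ vertices is \emph{strongly regular} with parameters $(v,\kappa,\lambda,\mu)$ if two distinct vertices have exactly $\lambda$ common neighbors when they are adjacent, and exactly $\mu$ otherwise.
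When $\mu>0$, such a graph is connected and has three distinct eigenvalues $\kappa>r>-m$, and
\begin{equation}\label{eq:srg}
	\kappa=\mu+rm,\qquad v\mu=(\kappa-r)(\kappa+m);
\end{equation}
see \cite[Theorem 1.3.1]{BCN}.
The Hoffman bound says that its cliques have at most $1+\kappa/m$ vertices, and a clique of exactly this size is called a \emph{Delsarte clique}.
The next lemma is well known. We give a proof for completeness.

\begin{lemma}[cf.~{\cite[Proposition 1.3.2]{BCN}}]\label{lem:Hoffman}
Let $C$ be a Delsarte clique in a strongly regular graph with parameters $(v,\kappa,\lambda,\mu)$, $\mu>0$, and smallest eigenvalue $-m$.
Then each vertex not in $C$ is adjacent to exactly $\mu/m$ vertices of $C$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix, $J$ the all-ones matrix, and $\chi$ the characteristic vector of $C$.
The symmetric matrix $P=rI-A+\frac{\kappa-r}{v}J$ has eigenvalues $0$ and $r+m$, so it is positive semidefinite.
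By \eqref{eq:srg} we have $(\kappa-r)|C|/v=\mu/m$, and hence
\[
	(P\chi)_w=r\chi_w-(A\chi)_w+\mu/m
\]
for every vertex $w$.
For $w\in C$ this equals $r-\kappa/m+\mu/m=0$.
Thus $\chi^{\top}P\chi=0$, which forces $P\chi=0$.
For $w\notin C$ we obtain $(A\chi)_w=\mu/m$.
\end{proof}

\section{The block graphs of orthogonal arrays and Steiner systems}\label{sec:block}

In this section we recall the two families that appear in Theorem \ref{thm:main}.
Let $m\geq 2$.
An \emph{orthogonal array} $\operatorname{OA}(m,n)$ is an $m\times n^2$ array on $n$ symbols in which any two rows show each ordered pair of symbols in exactly one column.
Its \emph{block graph} has the columns as vertices, two of them being adjacent when they agree in some row.
A \emph{Steiner system} $S(2,m,n)$ is a family of $m$-subsets, called blocks, of a set of $n$ points, such that any two points lie in exactly one block.
Its \emph{block graph} has the blocks as vertices, two of them being adjacent when they meet.

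\begin{lemma}[cf.~{\cite[Theorems 5.3.1 and 5.5.1]{GM}}]\label{lem:block}
The block graph of an $\operatorname{OA}(m,n)$ or of an $S(2,m,n)$, unless it is complete, is strongly regular with smallest eigenvalue $-m$ and with $v$, $\kappa$, $\mu$ as follows:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
	 & v & \kappa & \mu\\ \hline
	\operatorname{OA}(m,n) & n^2 & m(n-1) & m(m-1)\\
	S(2,m,n) & \frac{n(n-1)}{m(m-1)} & \frac{m(n-m)}{m-1} & m^2
\end{array}
\]
\end{lemma}

\noindent
In an orthogonal array, the $n$ columns with a given symbol in a given row form a clique.
In a Steiner system, so do the $(n-1)/(m-1)$ blocks through a given point.
Both cliques have size $1+\kappa/m$.
Since $m(m-1)\geq 2m$ for $m\geq 3$, we have shown the following.

\begin{lemma}\label{lem:blockclique}
If the block graph of an orthogonal array or of a Steiner system has smallest eigenvalue $-m\leq -3$, then it contains a Delsarte clique and satisfies $\mu\geq 2m$. \qed
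\end{lemma}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:clique}}\label{sec:main}

We begin with Theorem \ref{thm:clique}, whose proof uses only Lemma \ref{lem:Hoffman}.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Set $e:=\mu/m$ and $r:=(a_1-\mu)/m$.
The numerical assumptions give
\begin{equation}\label{eq:hyp}
	r>0,\qquad \mu-e=e(m-1)\geq 2(m-1)>m.
\end{equation}
Let $u$ be a vertex such that $\Delta(u)$ contains a Delsarte clique $C$.
Then $K:=C\cup\{u\}$ is a clique of $\Gamma$ of size $2+a_1/m=e+r+2$.
If a vertex $w\notin K$ is adjacent to some $y\in K$, then $K\setminus\{y\}$ is a Delsarte clique of $\Delta(y)$, and $w$ is a vertex of $\Delta(y)$ outside it.
Lemma \ref{lem:Hoffman} therefore gives:
\begin{itemize}
	\item[(A)] \emph{A vertex outside $K$ that has a neighbor in $K$ has exactly $e+1$ neighbors in $K$.}
\end{itemize}
Since $\Delta(u)$ is not complete, $u$ has a neighbor $z\notin K$.
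Define
\[
	S:=K\cap\Gamma(z),\qquad T:=K\setminus S,\qquad M_x:=\bigl(\Gamma(x)\cap\Gamma(z)\bigr)\setminus K\quad(x\in T).
\]
Then $u\in S$, and (A) gives $|S|=e+1$ and $|T|=r+1$.
Let $x\in T$.
The vertices $x$ and $z$ are at distance two, and their common neighbors in $K$ are the vertices of $S$.
Hence $|M_x|=c_2-e-1$.
For $y\in S$, the nonadjacent vertices $x$ and $z$ of $\Delta(y)$ have $\mu$ common neighbors in $\Delta(y)$, and those in $K$ are the $e$ vertices of $S\setminus\{y\}$.
Thus:
\begin{itemize}
	\item[(B)] \emph{For each $x\in T$, every vertex of $S$ has exactly $\mu-e$ neighbors in $M_x$.}
\end{itemize}

\noindent
\textbf{First count.}
We claim that the $r+1$ sets $M_x$ $(x\in T)$ are not pairwise disjoint.
The vertices $u$ and $z$ have $e$ common neighbors in $S$ and, by (B), $\mu-e$ common neighbors in each $M_x$.
If the sets were pairwise disjoint, then \eqref{eq:hyp} would give
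\[
	a_1\geq e+(r+1)(\mu-e)=\mu+r(\mu-e)>\mu+rm=a_1,
\]
which is absurd.
So there are distinct $x,x'\in T$ and a vertex $q\in M_x\cap M_{x'}$.

\smallskip
\noindent
\textbf{Second count.}
We count the edges between $S$ and $M_x$.
By (B), there are $(e+1)(\mu-e)=e(e+1)(m-1)$ of them.
On the other hand, every vertex of $M_x$ is adjacent to $x\in K\setminus S$, so by (A) it has at most $e$ neighbors in $S$.
The vertex $q$ is adjacent to $x'$ as well, so it has at most $e-1$.
Therefore
\[
	e(e+1)(m-1)<e\,|M_x|=e(c_2-e-1).
\]
Dividing by $e$, we get $c_2>(e+1)m=\mu+m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every local graph has $k$ vertices and smallest eigenvalue $-m\leq-3$, and in particular is not complete.
By Lemma \ref{lem:block}, it comes from an $\operatorname{OA}(m,n)$ in part (i) and from an $S(2,m,n)$ in part (ii), where $n$ is determined by $k$ and $m$.
So all local graphs have the same parameters $(k,a_1,\lambda,\mu)$.
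By Lemma \ref{lem:blockclique}, they contain Delsarte cliques and $\mu\geq 2m$.
To apply Theorem \ref{thm:clique}, it remains to check that $a_1>\mu$.

\smallskip
\noindent
\textbf{Case (i):}
From $k>m^2$ we get $n>m$, so $a_1=m(n-1)>m(m-1)=\mu$.
Hence $c_2>\mu+m=m^2$.

\smallskip
\noindent
\textbf{Case (ii):}
From $k>m(m+1)$ we get $n(n-1)>m^2(m^2-1)$, that is, $n>m^2$.
It follows that $a_1=m(n-m)/(m-1)>m^2=\mu$.
Hence $c_2>\mu+m=m(m+1)$.
\end{proof}

We close the section by showing that none of the conditions $m\geq3$, $\mu\geq 2m$, $\mu<a_1$ can be dropped from Theorem \ref{thm:clique}, and neither can the clique.

\begin{example}
Each of the following graphs is locally strongly regular with $c_2=\mu+m$, and violates exactly one of these four conditions.
For (ii) and (iv), see \cite[Section 13]{JKT}.
\begin{enumerate}[(i)]\itemsep0em
	\item The halved $n$-cube, $n\geq 5$, has $c_2=6$ and is locally the block graph of $S(2,2,n)$. Here $\mu=4$ and $m=2$.
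	\item The graph $3.O_6^-(3)$ has $c_2=6$ and is locally the point graph of a generalized quadrangle of order $(4,2)$. Here $\mu=m=3$.
	\item The complete multipartite graph with $t\geq 4$ classes of size $m\geq 3$ has $c_2=(t-1)m$. Here $\mu=a_1=(t-2)m$.
	\item The graph $3.O_7(3)$ has $c_2=12$, and its local graphs have parameters $(117,36,15,9)$ and $m=3$. By Theorem \ref{thm:clique}, they contain no Delsarte clique.
\end{enumerate}
\end{example}

\section{Proof of Conjecture \ref{conj:JV}}\label{sec:conj}

In this section we apply Theorem \ref{thm:clique} to tight graphs with classical parameters.
Write $[i]=1+b+\cdots+b^{i-1}$, with $[0]=0$.
A distance-regular graph of diameter $D$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
	b_i=([D]-[i])(\beta-\alpha[i])\quad(0\leq i\leq D-1),\qquad
	c_i=[i](1+\alpha[i-1])\quad(1\leq i\leq D).
\]
In the tight case, the parameters of the local graphs were computed by Juri\v{s}i\'{c} and Vidali.

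\begin{lemma}[cf.~{\cite[Theorem 7]{JV}}]\label{lem:JV}
The local graphs of a tight distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, $D\geq 3$, are strongly regular with the same parameters.
They have valency $a_1=\alpha(b+1)[D-1]$, parameter $\mu=\alpha(b+1)$, and smallest eigenvalue $-1-b$.
\end{lemma}

Part (ii) of the next theorem contains Conjecture \ref{conj:JV} and is due to Koolen et al.\ \cite[Theorem 6.3]{KLLLLT}.

\begin{theorem}\label{thm:classical}
Suppose that $\Gamma$ is tight and has classical parameters $(D,b,\alpha,\beta)$ with $D\geq 3$ and $b\geq 2$.
\begin{enumerate}[\normalfont(i)]
	\item If $\alpha\geq 2$, then no local graph of $\Gamma$ contains a Delsarte clique.
	\item No local graph of $\Gamma$ is the block graph of an orthogonal array or of a Steiner system.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:JV}, the local graphs have $m=b+1\geq 3$, $\mu=\alpha m$, and $a_1=\mu[D-1]$.

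\smallskip
\noindent
(i) If $\alpha\geq 2$, then $2m\leq\mu<a_1$.
Since $c_2=(1+b)(1+\alpha)=\mu+m$, Theorem \ref{thm:clique} excludes a Delsarte clique in any local graph.

\smallskip
\noindent
(ii) By Lemma \ref{lem:blockclique}, such a local graph would contain a Delsarte clique and would force $\alpha=\mu/m\geq 2$.
This contradicts (i).
\end{proof}

We end with a summary and a question.
The obstruction behind Theorem \ref{thm:main} is already visible in one Delsarte clique of one local graph and the vertices adjacent to it.
For tight graphs with classical parameters and $b\geq 2$, it rules out such a clique whenever $\alpha\geq 2$.
It says nothing about local graphs that merely have the parameters of a block graph, as happens when $\alpha\in\{b,b+1\}$.
Can a similar count, carried out around a clique below the Hoffman bound, exclude these as well?

\end{document}
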